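\documentclass[12pt]{article}
\usepackage{amssymb,amsfonts,amsthm,amsmath}
\usepackage[utf8]{inputenc}
\usepackage{mathrsfs}

\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}{Proposition}
\newtheorem{Lemma}{Lemma}
\newtheorem{Corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}{Definition}
\newtheorem{Remark}{Remark}

\def\C{\mathbb{C}}
\def\X{\mathsf{X}}
\def\Z{\mathsf{Z}}
\def\bT{\mathsf{T}}
\def\mf{\mathfrak{m}}
\def\fg{\mathfrak{g}}
\def\ft{\mathfrak{t}}
\def\fa{\mathfrak{a}}
\def\fl{\mathfrak{l}}
\def\fs{\mathfrak{s}}
\def\HH{\mathbb{H}}
\def\cH{\mathscr{H}}
\def\cL{\mathscr{L}}
\def\cS{\mathscr{S}}
\def\cN{\mathscr{N}}
\def\cB{\mathscr{B}}
\def\OO{\mathbb{O}}
\def\Ell{\mathrm{Ell}}
\def\IC{\mathrm{IC}}
\def\sgn{\mathrm{sgn}}
\def\im{\operatorname{Im}}
\def\Hom{\operatorname{Hom}}
\def\vt{\vartheta}

\begin{document}
\title{$3D$-mirror symmetry without smoothness or finiteness:
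nilpotent orbits and Slodowy slices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The elliptic duality interface has been defined for smooth symplectic varieties with finitely many torus fixed points. We remove both hypotheses for the dual pairs of Gaiotto and Witten, in every Lie type. These are the intersections
$$
\Z=S_e\cap\overline{d(f)},\qquad \Z^{!}=S_f\cap\overline{d(e)}
$$
of Slodowy slices with orbit closures, where $e$ and $f$ are arbitrary nilpotent elements of Langlands dual Lie algebras.

We first construct the equivariant elliptic cohomology of $\Z$. It is a vector bundle which lifts the cohomology of a semisimple perverse sheaf on $\Z$. We then prove that the interface of the two Springer resolutions restricts to a nondegenerate element of $\Ell(\Z)\otimes\Ell(\Z^{!})$. The K\"ahler parameters for which the lift exists are forced to be the equivariant parameters of $\Z^{!}$.

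As an example we obtain the mirror symmetry of Intriligator and Seiberg between Kleinian singularities and minimal orbits of types $D$ and $E$. In this case the intersection complex alone has no elliptic lift.
\end{abstract}

\section{Introduction}

\subsection{}

Following the ideas of Aganagic and Okounkov \cite{AO}, Kononov and Smirnov call two symplectic varieties $3D$-mirror if the elliptic stable envelopes of both are restrictions of one class $\mf$ on their product \cite[Definition 1]{KS}. This class is the {\it duality interface}. It identifies the elliptic cohomology of each variety with the dual of that of the other, and it exchanges the equivariant and the K\"ahler parameters.

The definition requires the varieties to be smooth and the fixed sets of their Hamiltonian tori to be finite. In \cite[Section 2.2]{KS} the authors expect that neither condition is essential, and leave this as a problem.

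The original examples of Intriligator and Seiberg \cite{IS} already violate these conditions. Let $\fg$ be of type $D_r$ or $E_r$. On one side is the resolved Kleinian singularity, which has no Hamiltonian torus. On the other is the closure of the minimal nilpotent orbit, which has no symplectic resolution. The first difficulty is to say where $\mf$ should live. The cohomology of the resolved surface has rank $r+1$, whereas the cohomology of the orbit closure has rank $1$ and its intersection cohomology has rank $r$.

\subsection{}

We solve the problem for the whole class of pairs to which these examples belong. Let $\fg$ and $\fg^{!}$ be Langlands dual semisimple Lie algebras with Weyl group $W$. Let $d$ be the Barbasch--Vogan duality between their nilpotent orbits \cite{BV}. For nilpotent $e\in\fg$ and $f\in\fg^{!}$, with Slodowy slices $S_e$ and $S_f$, put
\begin{equation}\label{pair}
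\Z=S_e\cap\overline{d(f)}\subset\fg,\qquad
\Z^{!}=S_f\cap\overline{d(e)}\subset\fg^{!}.
\end{equation}
Up to finite covers and quotients, these are the Higgs and Coulomb branches of the theories $T^{\sigma}_{\rho}[G]$ \cite{GW,CDT}. When $e$ and $f$ are principal in Levi subalgebras, both varieties have symplectic resolutions with isolated fixed points. We make no assumption on $e$ and $f$.

\subsection{}

Let $V_f$ be the part of the cohomology of the Springer fiber of $f$ which is invariant under a certain finite group $\Gamma_f$. By the Springer correspondence for $\fg$, the representation $V_f\otimes\sgn$ defines a semisimple perverse sheaf $\cS_f$. Its support is $\overline{d(f)}$.

Our first result, Theorem \ref{thsplit}, says that $\cS_f$ {\it has elliptic cohomology}. We consider a product $\Pi_f$ of elliptic Demazure--Lusztig operators at the resonant K\"ahler parameter $\hbar h_f/2$, where $h_f$ is the Dynkin characteristic of $f$. We prove that, locally on the base and up to invertible factors, $\Pi_f$ is an idempotent. Its image gives a vector bundle $\Ell(\Z)$ with
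$$
\Ell(\Z)_{0}\cong H^{\bullet}_{\bT_e}(\Z,\cS_f)^{\Gamma_e}\otimes\mathscr{O}_0,\qquad
\operatorname{rk}\Ell(\Z)=\dim\Hom_W(V_e,V_f\otimes\sgn).
$$
The rank is zero only when $\Z$ is empty.

\subsection{}

The main result is Theorem \ref{thmain}. The duality interface of the Springer resolutions of $\fg$ and $\fg^{!}$ restricts to a holomorphic section
$$
\mf_{e,f}\in\Ell(\Z)\otimes\Ell(\Z^{!}),
$$
which is {\it nondegenerate} outside an explicit divisor. In particular
$$
\Ell(\Z^{!})^{\vee}\ \xrightarrow{\ \sim\ }\ \Ell(\Z)
$$
there, with the equivariant and K\"ahler parameters exchanged. Changes of chamber on one side become flops on the other.

\subsection{}

The construction of $\Ell(\Z)$ is forced by the sheaf $\cS_f$. In Theorem \ref{thunique} we show that a summand of the Springer sheaf can be cut out by an elliptic correspondence only if it comes from a module over the graded Hecke algebra of $\fg^{!}$. For $\cS_f$, the K\"ahler parameter must then be an equivariant parameter of $\Z^{!}$.

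For the minimal orbit of type $D$ or $E$, it follows that the intersection complex has no elliptic lift, while its sum with a skyscraper sheaf has one. This accounts for the difference between $r$ and $r+1$.

\subsection{}

The known cases of the duality, such as \cite{RSVZ,RW2,SZ,BR}, concern varieties with isolated fixed points. Our starting point is the case $e=f=0$. It is due to Rim\'anyi and Weber \cite{RW2}; see also \cite{RSVZ,LZZ}. We repeat their short argument in order to fix normalizations.

Several other ideas are borrowed. Zhao and Zhong \cite{ZZ2} observed that the dynamical operators define an action of the Langlands dual Hecke algebra, and related this to the Fourier--Mukai transform. We use both observations. The parameter $h_f/2$ and the image of a long intertwining operator come from the theory of unipotent representations \cite{BV,BM2}, whose relation to the duality of the pairs (\ref{pair}) is discussed in \cite{LMM}. An elliptic analogue of intersection homology was suggested by Totaro \cite{To}. Borisov and Libgober \cite{BL} attach elliptic genera to singular varieties, but an interface requires cohomology groups.

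Our results have the following limits. The bundle $\Ell(\Z)$ is defined through the embedding of $\Z$ in the nilpotent cone, and we do not treat general singular Coulomb branches. We work with $\Gamma_e$- and $\Gamma_f$-invariants. We make no claim about vertex functions.

\section{Data of the dual pairs}

\subsection{}

Let $G$ be the adjoint group of $\fg$, with maximal torus $T$ and Cartan subalgebra $\ft$. The Cartan subalgebra of $\fg^{!}$ is $\ft^{*}$. All objects attached to $\fg^{!}$ and its adjoint group carry the superscript~$!$. For a root $\alpha$ we write
$$
x_\alpha=\alpha(x)\quad (x\in\ft),\qquad z_\alpha=z(\alpha^{\vee})\quad (z\in\ft^{*}).
$$
Let $w_0\in W$ be the longest element. We write $x^{*}=-w_0x$, and we also use $*$ for the corresponding diagram automorphisms of $\fg$ and $\fg^{!}$. They preserve every nilpotent orbit.

Let $\mu:\X=T^{*}\cB\to\cN$ be the Springer resolution. All parameters are written additively. The pair $(a,\hbar)\in\ft\oplus\C$ acts on $\fg$ by $\hbar-\operatorname{ad}a$. The Chern roots of $T\X$ are $x_\alpha$ and $\hbar-x_\alpha$ for $\alpha>0$. The torus fixed points are given by $x=wa$, $w\in W$.

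\subsection{}

After conjugation, a nilpotent $e$ is distinguished in a standard Levi subalgebra $\fl_e$. It then lies in an $\mathfrak{sl}_2$-triple of $\fl_e$ whose semisimple element $h_e\in\ft$ is dominant for $\fl_e$. Put $\nu_e=h_e/2$. The simple roots of $\fl_e$ take the values $0$ and $1$ on $\nu_e$. Let $\fa_e$ be the center of $\fl_e$, let $W_e$ be its Weyl group, and let $w_e\in W_e$ be the longest element. Then $w_e\nu_e=-\nu_e$.

The Slodowy variety $\X_e=\mu^{-1}(S_e)$ is smooth and retracts onto the Springer fiber $\cB_e$. It is preserved by the torus $\bT_e$ with Lie algebra
$$
\{(a,\hbar):\ a\in\hbar\nu_e+\fa_e\}.
$$
Let $\Gamma_e$ be the component group of the centralizer of the triple in the Levi subgroup of $\fl_e$. We put
$$
V_e=H^{\bullet}(\cB_e)^{\Gamma_e}.
$$
The Springer action of $W$ is normalized so that $H^{0}$ is trivial. The same notation is used for $f\in\fg^{!}$.

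\subsection{}

Up to a shift, $\mu_*\C=\bigoplus_V\IC_V\otimes V$, where $V$ runs over the irreducible representations of $W$. Here $\IC_V$ is the intersection complex of a local system on an orbit $\OO_V$. We define
$$
\cS_f=\bigoplus_V\IC_V\otimes\Hom_W(V_f\otimes\sgn,V),\qquad
n(e,f)=\dim\Hom_W(V_e,V_f\otimes\sgn).
$$

Let $\le$ denote the closure order on orbits. We use the following facts.
\begin{itemize}
\item If $V$ occurs in $H^{\bullet}(\cB_e)$, then $e\le\OO_V$. If $e\le\OO_V$ and the local system of $V$ is trivial, then $V$ occurs in $V_e$. Both statements are read off from the stalks of $\IC_V$ \cite{BoM}.
\item Each Lusztig family $\mathcal F$ contains one special representation. It corresponds to the trivial local system on a special orbit $\OO_{\mathcal F}$. For all $V\in\mathcal F$ one has $\OO_V\le\OO_{\mathcal F}$ \cite[Proposition 2.2]{GM}.
\item The map $d$ reverses the order, $d^3=d$, and $d(\OO^{!}_{\mathcal F})=\OO_{\mathcal F\otimes\sgn}$. The orbit $d^{2}(e)$ is the smallest special orbit above $e$ \cite{BV}.
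\end{itemize}

\begin{Proposition}\label{prsupp}
The support of $\cS_f$ is $\overline{d(f)}$. One has $n(e,f)\neq0$ if and only if $e\le d(f)$, that is, if and only if $\Z$ is nonempty.
\end{Proposition}

\begin{proof}
Suppose that $V\subset V_f$ lies in the family $\mathcal F$. Then $f\le\OO^{!}_V\le\OO^{!}_{\mathcal F}$, and therefore
$$
\OO_{V\otimes\sgn}\le\OO_{\mathcal F\otimes\sgn}=d(\OO^{!}_{\mathcal F})\le d(f).
$$
So $\cS_f$ is supported on $\overline{d(f)}$, and $n(e,f)=0$ unless $e\le d(f)$.

Now let $e\le d(f)$. We may assume that $\fg$ is simple. Choose a special orbit $\OO$ with $d^{2}(e)\le\OO\le d(f)$. Its special representation $V$ occurs in $V_e$. Since $f\le d(\OO)$, the special representation $V'$ of $d(\OO)$ occurs in $V_f$. If $V'=V\otimes\sgn$, then $n(e,f)\ne0$.

By the tables in \cite[Chapter 13]{Ca}, this equality fails only for $A_4+A_1$ in $E_7$, and for the mutually dual orbits $A_4+A_1$ and $E_6(a_1)+A_1$ in $E_8$. The special orbit $E_8(a_7)$ lies between the last two. So, after exchanging $e$ and $f$ if necessary, the only remaining case is $d^{2}(e)=d(f)=A_4+A_1$. By the same tables $e$ then lies in $A_4+A_1$, and both members of the family of $V$ are attached to this orbit. As $e$ is principal in $\fl_e$, the group $\Gamma_e$ is trivial. Hence $V_e$ contains both members, and one of them is $V'\otimes\sgn$.

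Finally, taking $e\in d(f)$ shows that the support of $\cS_f$ contains $d(f)$.
\end{proof}

\begin{Remark}
If $f$ is principal in $\fl_f$, then $V_f$ is induced from the trivial representation of $W_f$. In this case $\cS_f$ is the direct image of the constant sheaf on the corresponding $T^{*}(G/P)$ \cite{BoM}. For general $f$ the sheaf $\cS_f$ takes the place of a resolution.
\end{Remark}

\section{Correspondences and Hecke algebras}

\subsection{}

Let $E=\C/\Lambda$ with $\Lambda=\mathbb{Z}+\mathbb{Z}\tau$. Let $\vt$ be the odd theta function with simple zeros at $\Lambda$, normalized by $\vt'(0)=1$ and $\vt(u+1)=-\vt(u)$. Put
$$
\Theta(x)=\prod_{\alpha>0}\vt(x_\alpha).
$$
For a K\"ahler parameter $z\in\ft^{*}$ we define a line bundle $\cL_z$ on the abelian variety of Chern roots. Its sections are the functions $\phi(x)$ such that, for every coweight $\lambda$, the ratio $\phi/\Theta$ is invariant under $x\mapsto x+\lambda$ and is multiplied by $e^{2\pi i\langle z+\hbar\rho,\lambda\rangle}$ under $x\mapsto x+\tau\lambda$.

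We denote by $\Ell^{z}(\X_e)$ the $\bT_e$-equivariant elliptic cohomology of $\X_e$ twisted by $\cL_z$, pulled back to a sheaf on $\operatorname{Lie}\bT_e$. By \cite{Gr}, its stalk at $t=(a,\hbar)$ is $H^{\bullet}_{\bT_e}(\X_e^{t})\otimes\mathscr{O}_t$. The superscript $t$ denotes the fixed locus of the common kernel of all characters $\chi$ with $\chi(t)\in\Lambda$.

The variety $\X_e^{t}$ is smooth, and a subgroup of $\bT_e$ contracts it to a projective variety. So its cohomology is pure and its equivariant cohomology is free. Hence $\Ell^{z}(\X_e)$ is a vector bundle. For $e=0$ and generic $a$, its fiber is the space of functions on $Wa$.

\subsection{}

Let $\cH$ be the elliptic Hecke algebra of \cite{GKV}. Its local sections are the operators $\sum_v c_v(x)\,v$ with the following properties. The coefficients have at most simple poles on the root divisors, with opposite residues for $v$ and $s_\beta v$. The coefficient $c_v$ vanishes on $x_\beta=\hbar$ whenever $\beta>0$ and $v^{-1}\beta<0$.

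As a left or right module over functions, $\cH$ has a local basis which, up to invertible factors, has the form
\begin{equation}\label{basis}
D_w=\prod_{\beta>0,\ w^{-1}\beta<0}\frac{\vt(x_\beta-\hbar)}{\vt(x_\beta)}\ w+\text{lower terms in the Bruhat order}.
\end{equation}
A {\it correspondence} from $z'$ to $z$ is an operator from $\cL_{z'}$ to $\cL_z$ which belongs to $\cH$ in local trivializations.

The algebra $\cH$ is the $G\times\C^{\times}$-equivariant elliptic cohomology of the Steinberg variety \cite{ZZ1}. Thus a correspondence acts as a map $\Ell^{z'}(\X_e)\to\Ell^{z}(\X_e)$ for every $e$. It commutes with $\Gamma_e$ and with the restriction from $\X$ to $\X_e$.

Let $G_t\subset G$ be the connected reductive subgroup containing $T$ whose roots are the $\alpha$ with $a_\alpha\in\Lambda$, and let $\mu^{t}:\X^{t}\to\cN^{t}$. After trivializing the line bundles, the germ of a correspondence at $t$ is an element of
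$$
\cH_t=\operatorname{Ext}^{\bullet}_{G_t\times\C^{\times}}(\mu^{t}_*\C,\mu^{t}_*\C),
$$
where the scalars are extended to holomorphic germs; see \cite[Chapter 8]{CG}. This algebra is finite over a Henselian local ring. It acts faithfully on the stalk of $\Ell(\X)$.

\subsection{}\label{hecke}

Call $t$ {\it untwisted} if none of the numbers $\hbar$, $a_\alpha$, $a_\alpha\pm\hbar$ lies in $\Lambda\setminus\{0\}$. Near such a point, the localization theorem identifies $\Ell(\X_e)$ with $H^{\bullet}_{\bT_e}(\X_e)$. It identifies $\cH_t$ with a localization of the graded Hecke algebra $\HH$ \cite{Lu}. The algebra $\HH$ is generated by $\C[x,\hbar]$ and the elements
\begin{equation}\label{springer}
\mathsf{s}_\alpha=\frac{\hbar}{x_\alpha}+\frac{x_\alpha-\hbar}{x_\alpha}\,s_\alpha ,\qquad \alpha\ \text{simple}.
\end{equation}
The $\mathsf{s}_\alpha$ generate a copy of $\C[W]$, which gives the Springer action. It maps isomorphically onto the quotient of $\cH_0$ by its radical.

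The fiber $M_a$ of $H^{\bullet}_{T\times\C^{\times}}(\X)$ at $(a,\hbar)$ is the regular representation of $W$. As an $\HH$-module it is generated by its invariant vector $1$. A proper submodule therefore has no invariant vector, so $M_a$ has a unique maximal submodule.

For $\hbar\ne0$ we need three known results.
\begin{itemize}
\item[(A)] Let $a\in\hbar\nu_e+\fa_e$ satisfy $a_\alpha\ne0,\pm\hbar$ for all roots outside $\fl_e$. Then the orbit of $e$ under the centralizer of $a$ is dense in $\{\xi:[a,\xi]=\hbar\xi\}$, and the standard modules attached to $(a,e)$ are simple \cite{Lu,CG}. In particular, the fiber $L_a$ of $H^{\bullet}_{\bT_e}(\X_e)^{\Gamma_e}$ at $(a,\hbar)$ is simple. So the restriction $M_a\to L_a$ is the projection to the unique simple quotient. As a $W$-module, $L_a\cong V_e$.

\item[(B)] Let $\hbar=1$ and let $\nu$ be real and dominant. For a reduced word $w_0=s_{\alpha_N}\cdots s_{\alpha_1}$ put $k_i=(s_{\alpha_{i-1}}\cdots s_{\alpha_1}\nu)_{\alpha_i}$. The image of the long intertwining operator is the simple quotient of $M_\nu$. As a $W$-module it is the left ideal
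$$
\C[W](1+k_1\mathsf{s}_{\alpha_1})\cdots(1+k_N\mathsf{s}_{\alpha_N}).
$$
See \cite{BM2} and \cite[Section 3.3]{BCP}.

\item[(C)] Let $\hbar=1$. A simple module with real central character is a quotient of a standard module attached to some nilpotent $e$. Its central character lies in $W(\nu_e+\fa_e)$. All its $W$-types $V$ satisfy $e\le\OO_V$, and at least one of them satisfies $e\in\OO_V$ \cite{Lu,BM1}.
\end{itemize}

\subsection{}

For a simple root $\alpha$ consider the operator
\begin{equation}\label{B}
B_\alpha(z)=\frac{\vt(\hbar)\vt(x_\alpha+z_\alpha)}{\vt(x_\alpha)}
+\frac{\vt(z_\alpha)\vt(x_\alpha-\hbar)}{\vt(x_\alpha)}\,s_\alpha .
\end{equation}
Both terms take the quasiperiods of $\cL_z$ to those of $\cL_{s_\alpha z}$. Their residues cancel on $x_\alpha=0$. So $B_\alpha(z)$ is a correspondence from $z$ to $s_\alpha z$, entire in $z$ and $\hbar$. The three-term identity for $\vt$ gives
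\begin{equation}\label{unit}
B_\alpha(s_\alpha z)B_\alpha(z)=\vt(\hbar+z_\alpha)\vt(\hbar-z_\alpha).
\end{equation}

Up to scalars these are the operators of \cite{KH,RW1}, and they satisfy the braid relations. That is, the product
$$
B_w(z)=B_{\alpha_l}(s_{\alpha_{l-1}}\cdots s_{\alpha_1}z)\cdots B_{\alpha_2}(s_{\alpha_1}z)B_{\alpha_1}(z)
$$
does not depend on the reduced word $w=s_{\alpha_l}\cdots s_{\alpha_1}$. Dividing each factor $B_\alpha(u)$ by $\vt(\hbar+u_\alpha)$ gives the {\it flop operators} $\widehat B_w(z)$. By (\ref{unit}) they satisfy
\begin{equation}\label{cocycle}
\widehat B_{vw}(z)=\widehat B_v(wz)\widehat B_w(z)\qquad\text{for all } v,w\in W.
\end{equation}

\section{Elliptic cohomology for resonant K\"ahler parameters}

\subsection{}

It is useful to look at one root first. Put $[k]=\vt(k\hbar)/\vt(\hbar)$. For $z_\alpha=k\hbar$ we have
\begin{equation}\label{P}
\frac{B_\alpha(z)}{\vt(\hbar)}=\frac{\vt(x_\alpha+k\hbar)}{\vt(x_\alpha)}+[k]\,\frac{\vt(x_\alpha-\hbar)}{\vt(x_\alpha)}\,s_\alpha .
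\end{equation}
This operator
\begin{itemize}
\item is regular at $\hbar=0$, and equals $1$ for $k=0$;
\item equals $1+k\,\mathsf{s}_\alpha$ modulo the radical of $\cH_0$, as one sees by comparing its lowest homogeneous term with (\ref{springer});
\item equals $\frac{\vt(x_\alpha-\hbar)}{\vt(x_\alpha)}(1-s_\alpha)$ for $k=-1$.
\end{itemize}
For $T^{*}\mathbb{P}^1$ the image of the last operator is spanned by the class of the zero section. It lifts the skyscraper summand of the Springer sheaf. In general we must take a product of such operators. The point to be proved is that the product has no larger rank than its leading term.

\subsection{}

Let $\mathsf{c}$ be the largest Coxeter number of a simple factor of $\fg$. We restrict $\hbar$ to the connected open set
$$
U=\{\hbar\in\C:\ k\hbar\notin\Lambda\setminus\{0\}\ \text{ for } 1\le k\le\mathsf{c}\}.
$$
It contains $0$. For $\zeta\in\fa_f$ put
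$$
z=\zeta+\hbar\nu_f,\qquad z^{-}=w_fz=\zeta-\hbar\nu_f,\qquad
\Pi_f=\vt(\hbar)^{-\ell(w_f)}B_{w_f}(z^{-}).
$$
Thus $\Pi_f$ is a correspondence from $z^{-}$ to $z$. It is a product of operators (\ref{P}) with integers $k\le0$.

\begin{Definition}
The elliptic cohomology of $\Z=S_e\cap\overline{d(f)}$ is the sheaf
$$
\Ell(\Z)=\im\Big(\Pi_f:\Ell^{z^-}(\X_e)\to\Ell^{z}(\X_e)\Big)^{\Gamma_e}
$$
on the space of parameters
\begin{equation}\label{params}
\hbar\in U,\qquad a\in\hbar\nu_e+\fa_e,\qquad z\in\hbar\nu_f+\fa_f .
\end{equation}
\end{Definition}

\begin{Theorem}\label{thsplit}
Let $f\in\fg^{!}$ be nilpotent and $\zeta\in\fa_f$.
\begin{itemize}
\item For every $t=(a,\hbar)$ with $\hbar\in U$ there are an idempotent $\varepsilon_t$ and invertible elements $u,v$ of $\cH_t$ such that
$$
\Pi_f=u\,\varepsilon_t\,v.
$$
One can take $\varepsilon_0\in\C[W]$, and then $\varepsilon_0\,\mu_*\C\cong\cS_f$ up to a shift.

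\item For every $e$, the image of $\Pi_f$ in $\Ell^{z}(\X_e)$ is a subbundle. Its stalk at $t$ is isomorphic to $H^{\bullet}_{\bT_e}(S_e\cap\cN^{t},\varepsilon_t\,\mu^{t}_*\C)\otimes\mathscr{O}_t$.

\item The sheaf $\Ell(\Z)$ is a vector bundle of rank $n(e,f)$. Its stalk at $t=0$ is $H^{\bullet}_{\bT_e}(\Z,\cS_f)^{\Gamma_e}\otimes\mathscr{O}_0$. It is zero if and only if $\Z$ is empty.
\end{itemize}
\end{Theorem}

\subsection{}

The rank of an element of an algebra on a module is in general larger than the sum of its ranks on the composition factors. The theorem rests on the fact that this does not happen for $\Pi_f$.

\begin{Lemma}\label{additive}
Let $\hbar\in U$. The function $K\mapsto\operatorname{rk}(\Pi_f|_K)$ is additive in short exact sequences of finite-dimensional $\cH_t$-modules.
\end{Lemma}

\begin{proof}
Let $\fs\subset\ft^{*}$ be the Cartan subalgebra of $[\fl_f,\fl_f]$, and let $n=\dim\fs$. For $\nu\in\fs$ and a simple reflection $s_\alpha\in W_f$ put
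$$
P_\alpha(\nu)=B_\alpha(\zeta+\hbar\nu)/\vt(\hbar).
$$
Trivialize the bundles $\cL_{\zeta+\hbar\nu}$ near the $W$-orbit of $t$, holomorphically in $\nu$. Then the $P_\alpha$ are holomorphic functions of $\nu$ with values in $\cH_t$. They satisfy the braid relations and
$$
P_\alpha(s_\alpha\nu)P_\alpha(\nu)=[1+\nu_\alpha][1-\nu_\alpha],\qquad P_\alpha|_{\nu_\alpha=0}=1.
$$

Let $\widehat{\mathscr O}$ be the product of the completed local rings of $\fs$ at the points of $W_f\nu_f$. It is finite and free over $R=\widehat{\mathscr O}^{W_f}$, which is a power series ring in $n$ variables. Put $\widehat K=K\otimes_{\C}\widehat{\mathscr O}$.

On $W_f\nu_f$ the numbers $\nu_\alpha$ are integers of absolute value less than $\mathsf{c}$. Since $\hbar\in U$, the function
$$
c_\alpha=\frac{1-\nu_\alpha}{[1-\nu_\alpha]}
$$
is holomorphic and invertible near these points. It equals $1$ on $\nu_\alpha=0$. By the relations above, the formula
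$$
(s_\alpha\cdot\phi)(\nu)=\frac{P_\alpha(s_\alpha\nu)\,\phi(s_\alpha\nu)}{[1-\nu_\alpha]}
$$
defines an action of $\C(\fs)\rtimes W_f$ on $\widehat K\otimes_{\C[\fs]}\C(\fs)$.

Put $\tau_\alpha=(1-\nu_\alpha)s_\alpha$. Let $\HH_f\subset\C(\fs)\rtimes W_f$ be generated by $\C[\fs]$ and the elements $\nu_\alpha^{-1}(1-\tau_\alpha)$. By (\ref{springer}), this is the graded Hecke algebra of $[\fl_f,\fl_f]$ with parameter $1$. We have
$$
(\tau_\alpha\phi)(\nu)=c_\alpha P_\alpha(s_\alpha\nu)\phi(s_\alpha\nu).
$$
So $\tau_\alpha$ preserves $\widehat K$, and $\phi-\tau_\alpha\phi$ is divisible by $\nu_\alpha$. Hence $\widehat K$ is an $\HH_f$-module. It is finite and free over the completed center $R$, and it depends exactly on $K$.

We claim that
\begin{equation}\label{tor}
\operatorname{Tor}^{\HH_f}_i(J,\widehat K)=0,\qquad i>0,
\end{equation}
for every finite-dimensional right $\HH_f$-module $J$. Indeed, the associated graded algebra of $\HH_f$ is $\C[\fs]\rtimes W_f$, which is Noetherian of global dimension $n$. So $J$ has a resolution of length at most $n$ by finitely generated projective modules. Tensoring it with $\widehat K$ gives a complex of finite free $R$-modules of length at most $n$. Its homology is killed by an ideal of finite codimension in the center, so it has finite length. The acyclicity lemma \cite{PS} says that such a complex over a regular local ring of dimension $n$ is exact in positive degrees. This proves (\ref{tor}).

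For $\nu\in W_f\nu_f$, with maximal ideal $I_\nu\subset\C[\fs]$, put $J_\nu=\HH_f/I_\nu\HH_f$. Then $J_\nu\otimes_{\HH_f}\widehat K=K$. Left multiplication by $\tau_\alpha$ is a homomorphism $J_\nu\to J_{s_\alpha\nu}$. On $K$ it induces $P_\alpha(\nu)$, up to an invertible function of $\hbar$. Therefore, up to such a function, $\Pi_f|_K$ is induced by a homomorphism
$$
j:J_{-\nu_f}\to J_{\nu_f}
$$
which does not depend on $K$. By (\ref{tor}) applied to the cokernel of $j$,
$$
\operatorname{rk}(\Pi_f|_K)=\dim\big(\im j\otimes_{\HH_f}\widehat K\big).
$$
By (\ref{tor}) applied to $\im j$, the right side is additive in $K$.
\end{proof}

\subsection{}

\begin{proof}[Proof of Theorem \ref{thsplit}]
In the semisimple quotient of $\cH_t$, the image of $\Pi_f$ is an idempotent times an invertible element. Both lift to $\cH_t$. So after multiplying by an invertible element, $\Pi_f$ is congruent to an idempotent $\varepsilon_t$ modulo the radical.

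Write it as a $2\times2$ matrix with respect to $\varepsilon_t$ and $1-\varepsilon_t$. The first diagonal entry is invertible, and row and column operations give
$$
\Pi_f=u\,(\varepsilon_t+D)\,v,\qquad D\in(1-\varepsilon_t)\operatorname{rad}(\cH_t)(1-\varepsilon_t).
$$
On every finite-dimensional module $\operatorname{rk}\Pi_f=\operatorname{rk}\varepsilon_t+\operatorname{rk}D$. By Lemma \ref{additive}, $\operatorname{rk}D$ is additive. It vanishes on simple modules, so $D$ acts by zero on all finite-dimensional modules. In particular $D$ lies in every power of the radical, and thus $D=0$.

It follows that the image of $\Pi_f$ in any $\cH_t$-module is a direct summand over the center, isomorphic to the image of $\varepsilon_t$. This proves the second statement.

At $t=0$, the class of $\Pi_f$ modulo the radical is
$$
\pi_f=(1-k_l\mathsf{s}_{\alpha_l})\cdots(1-k_1\mathsf{s}_{\alpha_1}),\qquad
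k_i=(s_{\alpha_{i-1}}\cdots s_{\alpha_1}\nu_f)_{\alpha_i},
$$
where $w_f=s_{\alpha_l}\cdots s_{\alpha_1}$. We can take $\varepsilon_0\in\C[W]$ with $\varepsilon_0\C[W]=\pi_f\C[W]$.

Choose a real dominant $\nu\in\nu_f+\fa_f$ with $\nu_\alpha>1$ for the positive roots outside $\fl_f$. Extend the word of $w_f$ to a word of $w_0$, and apply (B) to $\fg^{!}$. The additional factors are invertible. So, by (A), the left ideal generated by $(1+k_1\mathsf{s}_{\alpha_1})\cdots(1+k_l\mathsf{s}_{\alpha_l})$ is isomorphic to $V_f$. Reversing the order of the factors does not change their rank on a representation of $W$, because these representations are self-dual. Hence the rank of $\pi_f$ on an irreducible $V$ is the multiplicity of $V$ in $V_f\otimes\sgn$. This means that $\varepsilon_0\,\mu_*\C\cong\cS_f$.

At $t=0$ the elements $u,v,\varepsilon_0$ are $G$-equivariant, so they commute with $\Gamma_e$. This gives the stalk of $\Ell(\Z)$, and shows that its rank there is $\dim\varepsilon_0V_e=n(e,f)$. For fixed $\zeta$ the base is connected, so $\Pi_f$ has this rank on the $\Gamma_e$-invariants at every point of (\ref{params}). The last assertion is Proposition \ref{prsupp}.
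\end{proof}

\section{The interface of the Springer resolutions}

\subsection{}

Let $\delta_a$ be the class of the cotangent fiber at the fixed point $x=a$. As a function on $Wa$, it equals $\Theta(a)$ at $a$ and vanishes elsewhere. Put
$$
g(\xi)=\prod_{\alpha>0}\vt(\hbar+\xi_\alpha).
$$
For $x\in Wa$ and $\xi=w^{-1}z$ we define
\begin{equation}\label{m}
\mf(x,a;\xi,z)=g(\xi)\,\big(\widehat B_w(\xi)\delta_a\big)(x)
=\prod_{\alpha>0,\ w\alpha>0}\vt(\hbar+\xi_\alpha)\ \big(B_w(\xi)\delta_a\big)(x).
\end{equation}
This is a $|W|\times|W|$ matrix of entire functions of $(a,z,\hbar)$. Its columns are the normalized elliptic stable envelopes of $\X$. By (\ref{cocycle}),
\begin{equation}\label{F}
B_\alpha(z)\,\mf(x,a;\xi,z)=\vt(\hbar+z_\alpha)\,\mf(x,a;\xi,s_\alpha z).
\end{equation}
The entry at $x=va$ vanishes unless $v\le w$. For $v=w$ it equals
\begin{equation}\label{diag}
\prod_{\alpha>0,\ w\alpha<0}\vt(\hbar+a_\alpha)\vt(\xi_\alpha)\prod_{\alpha>0,\ w\alpha>0}\vt(a_\alpha)\vt(\hbar+\xi_\alpha).
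\end{equation}

We identify the parameters of $\X^{!}$ as follows. Its K\"ahler parameter is $a$, its equivariant parameter is $z^{*}$, and its Chern roots are $y=-\xi\in Wz^{*}$. The parameter $\hbar$ is the same on both sides. Changing the signs of all parameters of $\X^{!}$ gives the more usual convention $\hbar^{!}=-\hbar$.

\begin{Proposition}[\cite{RW2}]\label{prRW}
Let $B^{!}_\alpha(a)$ act on the variable $y$. Then
\begin{equation}\label{Fdual}
B^{!}_\alpha(a)\,\mf(x,a;-y,z)=\vt(\hbar+a_\alpha)\,\mf(x,s_\alpha a;-y,z).
\end{equation}
If $\mf^{!}$ is the matrix (\ref{m}) for $\fg^{!}$, then
\begin{equation}\label{sym}
\mf(x,a;-y,z)=(-1)^{\ell(w_0)}\,\mf^{!}(y,z^{*};-x^{*},a).
\end{equation}
\end{Proposition}

\begin{proof}
Write $s=s_\alpha$. From (\ref{B}) and $\Theta(sa)=-\Theta(a)$ we find
$$
\vt(a_\alpha)\,B_\alpha(s\xi)\delta_a=\vt(\hbar)\vt(a_\alpha-\xi_\alpha)\,\delta_a+\vt(\xi_\alpha)\vt(\hbar+a_\alpha)\,\delta_{sa}.
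$$
Apply $g(\xi)\widehat B_w(\xi)$. Using (\ref{cocycle}) and $g(\xi)\vt(\hbar-\xi_\alpha)=g(s\xi)\vt(\hbar+\xi_\alpha)$, and omitting the arguments $x$ and $z$, we get
$$
\vt(a_\alpha)\vt(\hbar+\xi_\alpha)\,\mf(a;s\xi)=\vt(\hbar)\vt(a_\alpha-\xi_\alpha)\,\mf(a;\xi)+\vt(\xi_\alpha)\vt(\hbar+a_\alpha)\,\mf(sa;\xi).
$$
With $\xi=-y$ this is (\ref{Fdual}).

Both sides of (\ref{sym}) satisfy the recursion (\ref{Fdual}), so it is enough to compare them for $a=w_0x$. Then only $w=w_0$ contributes on the left. By (\ref{diag}) the left side is $(-1)^{\ell(w_0)}g^{!}(a)\,\delta^{!}_{z^{*}}(y)$, and so is the right side.
\end{proof}

\subsection{}

We will specialize $\mf$ to points where fixed points collide, so we need an integral form of this duality. Let $N\subset\Ell(\X)$ be the subsheaf generated from $\delta_a$ by correspondences. Its sections are supported on the attracting set $\mu^{-1}(\mathfrak n)$, where $\mathfrak n$ is the sum of the positive root spaces. By (\ref{basis}), $N$ is locally free with basis $D_w\delta_a$. Let $A$ be the matrix of fixed point components of this basis. It is triangular, and up to an invertible factor
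\begin{equation}\label{det}
\det A=\prod_{\alpha>0}\big(\vt(a_\alpha)\vt(\hbar+a_\alpha)\big)^{|W|/2}.
\end{equation}

For a basis of $H^{\bullet}_T(\cB)$, the analogous determinant is $\prod_{\alpha>0}a_\alpha^{|W|/2}$. So at an untwisted point the fiber $N_a$ is an $\HH$-module, and
\begin{equation}\label{NM}
N_a=M_a\qquad\text{if }\ \hbar+a_\alpha\neq0\ \text{ for all }\alpha>0.
\end{equation}

\begin{Proposition}\label{prperfect}
The matrix $\mf$ is a holomorphic section of $N\boxtimes N^{!}$. It is nondegenerate at every point $(a,z,\hbar)$.
\end{Proposition}

\begin{proof}
Locally write $\mf=A\,C\,(A^{!})^{t}$. By (\ref{m}), the matrix $A^{-1}\mf$ is holomorphic. So the poles of $C$ lie on $\det A^{!}=0$. By (\ref{sym}) they also lie on $\det A=0$. These two divisors have no common component, and therefore $C$ is holomorphic.

In the product of the entries (\ref{diag}) over all $w$, each of the functions $\vt(a_\beta)$, $\vt(\hbar+a_\beta)$, $\vt(z_\beta)$, $\vt(\hbar+z_\beta)$ with $\beta>0$ occurs $|W|/2$ times, up to sign. By (\ref{det}), $\det C$ is invertible.
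\end{proof}

We regard $\mf$ as an isomorphism $(N^{!}_{z^{*}})^{\vee}\to N_a$, with transpose $\mf^{t}:N_a^{\vee}\to N^{!}_{z^{*}}$.

\section{Duality interfaces of the singular pairs}

\subsection{}

Consider parameters as in (\ref{params}). Then $(a,\hbar)$ is an equivariant parameter of $\X_e$, and $(z^{*},\hbar)$ is an equivariant parameter of the Slodowy variety of $f^{*}$. Since $f^{*}$ is conjugate to $f$, we denote this variety by $\X^{!}_f$ and use it to define $\Ell(\Z^{!})$. Thus $\Ell(\Z)$ and $\Ell(\Z^{!})$ are bundles on the same space. The equivariant parameters of each are the K\"ahler parameters of the other.

We call $a$ {\it generic} if $a_\alpha\notin\Lambda+\{0,\pm\hbar\}$ for all roots outside $\fl_e$, and likewise for $z$. For $\hbar\in U$, generic points are untwisted and satisfy the condition in (\ref{NM}). This is because $a_\alpha=k\hbar$ with $0\le k<\mathsf{c}$ for the positive roots of $\fl_e$.

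\begin{Theorem}\label{thmain}
Let $e\in\fg$ and $f\in\fg^{!}$ be arbitrary nilpotent elements. The restriction $\mf_{e,f}$ of $\mf$ to $\X_e\times\X^{!}_f$ is a holomorphic section of
$$
\Ell(\Z)\otimes\Ell(\Z^{!}).
$$
If $\hbar\neq0$ and $a,z$ are generic, it is nondegenerate. That is, it gives mutually transposed isomorphisms
$$
\Ell(\Z^{!})^{\vee}\xrightarrow{\ \sim\ }\Ell(\Z),\qquad
\Ell(\Z)^{\vee}\xrightarrow{\ \sim\ }\Ell(\Z^{!}).
$$
\end{Theorem}

\subsection{}

The following lemma says that the interface turns restriction to a slice into passage to an orbit closure.

\begin{Lemma}\label{key}
Let $\hbar\in U\setminus\{0\}$ and let $a,z$ be generic. Let $L^{!}$ be the simple quotient of $M^{!}_{z^{*}}$. Then $\mf:(M^{!}_{z^{*}})^{\vee}\to M_a$ maps $(L^{!})^{\vee}$ isomorphically onto $\Pi_fM_a$.
\end{Lemma}

\begin{proof}
Let $u\in\ft^{*}$ vary near $z^{-}$, and consider the map
$$
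F(u)=\mf(u)^{t}\circ B_{w_f}(u)^{t}\circ\big(\mf(w_fu)^{t}\big)^{-1}:\ N^{!}_{(w_fu)^{*}}\longrightarrow N^{!}_{u^{*}} .
$$
By Proposition \ref{prperfect} it is holomorphic in $u$. For general $u$, its source and target are both the space of functions on $Wu^{*}$. By (\ref{F}), $F(u)$ is then multiplication by a scalar. So $F(u)$ commutes with $\HH^{!}$ for general $u$, and by continuity for $u=z^{-}$.

By (\ref{NM}), the source of $F(z^{-})$ is $M^{!}_{z^{*}}$, and its rank is the rank of $\Pi_f$ on $N_a=M_a$. By Theorem \ref{thsplit} for the nilpotent $0$, this rank is $n(0,f)=\dim V_f$. By (A) it equals $\dim L^{!}$.

Thus the kernel of $F(z^{-})$ is a proper submodule of $M^{!}_{z^{*}}$ with the same codimension as the unique maximal submodule. The two coincide. In other words, $\mf^{t}$ identifies the kernel of $\Pi_f^{t}$ with the kernel of $M^{!}_{z^{*}}\to L^{!}$. Passing to annihilators proves the lemma.
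\end{proof}

\begin{proof}[Proof of Theorem \ref{thmain}]
Assume first that $\hbar\ne0$ and that $a,z$ are generic. By (A), the restrictions to $\X_e$ and $\X^{!}_f$ are the projections to the simple quotients
$$
M_a\to L=\Ell(\X_e)^{\Gamma_e},\qquad M^{!}_{z^{*}}\to L^{!}=\Ell(\X^{!}_f)^{\Gamma_f},
$$
where the bundles stand for their fibers. So $\mf_{e,f}\in L\otimes L^{!}$.

The first projection is surjective and commutes with $\Pi_f$. By Lemma \ref{key}, the image of $\mf_{e,f}:(L^{!})^{\vee}\to L$ is therefore $\Pi_fL$. By Theorem \ref{thsplit} this is the fiber of $\Ell(\Z)$.

Now apply Lemma \ref{key} with $\fg$ and $\fg^{!}$ exchanged. By (\ref{sym}), $\mf^{!}$ differs from $\mf$ by a sign and by the automorphism $*$ of $\X$. This automorphism takes the simple quotient of $M_{a^{*}}$ to that of $M_a$. Hence the image of $\mf_{e,f}^{t}:L^{\vee}\to L^{!}$ is $\Pi^{!}_eL^{!}$, which is the fiber of $\Ell(\Z^{!})$.

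Any tensor in $L\otimes L^{!}$ is a nondegenerate element of the product of its two images. This proves the theorem at generic points. Finally, $\mf_{e,f}$ is holomorphic by Proposition \ref{prperfect}, and $\Ell(\Z)\otimes\Ell(\Z^{!})$ is a subbundle by Theorem \ref{thsplit}. So $\mf_{e,f}$ lies in it at every point.
\end{proof}

\subsection{}

Let $w\in W$ take the simple roots of $\fl_f$ to simple roots. Conjugation by $w$ gives another standard representative $wf$ of the orbit of $f$. These choices label the chambers of the Hamiltonian torus of $\Z^{!}$, and they also label the K\"ahler chambers of $\Z$.

The map $\mf_{e,wf}^{t}$ produces classes on $\Z^{!}$ supported on the attracting set of the chosen chamber. It plays the role of the stable envelope, and the transition map between two chambers is the $R$-matrix of $\Z^{!}$.

\begin{Corollary}
The $R$-matrices of $\Z^{!}$ are the transposes of the flop operators of $\Z$. That is, for $\hbar\ne0$ and generic $a,z$,
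$$
\big(\mf_{e,f}^{t}\big)^{-1}\circ\mf_{e,wf}^{t}=\widehat B_w(z)^{t}.
$$
\end{Corollary}

\begin{proof}
No positive root of $\fl_f$ is inverted by $w$, so $\widehat B_w(z)$ is regular and invertible. By (\ref{F}), $\widehat B_w(z)\mf(z)=\mf(wz)$. The module $M^{!}_{z^{*}}$ and its simple quotient depend only on the orbit $Wz$. So this identity restricts to $\widehat B_w(z)\,\mf_{e,f}=\mf_{e,wf}$. Now transpose and use Theorem \ref{thmain}.
\end{proof}

\section{Uniqueness of the elliptic lift}

\subsection{}

The definition of $\Ell(\Z)$ used the element $h_f$ of the dual Lie algebra. We now start from a sheaf on $\cN$ and recover this element.

\begin{Definition}
Let $V$ be a representation of $W$, and let $\nu\in\ft^{*}$ be real. An {\it elliptic lift of type $V$ at $\nu$} is a correspondence $\Pi$ from $\hbar\nu'$ to $\hbar\nu$, for some $\nu'\in\ft^{*}$, such that
\begin{itemize}
\item $\Pi$ is defined for all $x$ and is holomorphic for $\hbar$ near $0$;
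\item $\Pi=u\varepsilon v$ in $\cH_0$, where $u,v$ are invertible and $\varepsilon\in\C[W]$ is an idempotent with $\C[W]\varepsilon\cong V\otimes\sgn$.
\end{itemize}
We also say that $\Pi$ lifts the sheaf $\varepsilon\,\mu_*\C$.
\end{Definition}

By Theorem \ref{thsplit}, $\cS_f$ has an elliptic lift at every real point of $\nu_f+\fa_f$.

\begin{Theorem}\label{thunique}
Let $\Pi$ be an elliptic lift of type $V$ at $\nu$.
\begin{itemize}
\item The representation $V$ extends to a module over $\HH^{!}$, with $\hbar=1$ and central character $\nu^{*}$.
\item If $\Pi$ lifts $\cS_f$, then $\nu\in W(\nu_f+\fa_f)$.
\item If $\Pi$ lifts $\cS_f$ and $\nu\in\nu_f+\fa_f$ satisfies $\nu_\alpha\ne0,\pm1$ for all roots outside $\fl_f$, then $\Pi$ and $\Pi_f$ have the same image in the general fiber of $\Ell(\X)$.
\end{itemize}
\end{Theorem}

\begin{proof}
Let $\hbar$ be small. Since $\Pi$ preserves $N$, we can form
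$$
F(a)=\mf(\hbar\nu')^{t}\circ\Pi^{t}\circ\big(\mf(\hbar\nu)^{t}\big)^{-1}:\ N^{!}_{\hbar\nu^{*}}\longrightarrow N^{!}_{\hbar\nu'^{*}}.
$$
The source and target are $\HH^{!}$-modules which do not depend on $a$. Each has the basis $w\delta^{!}$, $w\in W$, where $W$ acts by the operators (\ref{springer}). By Proposition \ref{prperfect}, $F$ is entire in $a$ and holomorphic at $\hbar=0$.

Consider the shift $a\mapsto a+\tau\lambda$ by a coweight. By (\ref{m}), it multiplies the entry of $\mf/\Theta(a)$ at $x=va$ by
$$
e^{2\pi i\langle z+\hbar\rho,v\lambda\rangle}\,e^{2\pi i\langle y-\hbar\rho,\lambda\rangle}.
$$
The first factor is the quasiperiod of $\cL_z$, and $\Pi$ intertwines these factors for $z=\hbar\nu'$ and $z=\hbar\nu$. Hence
$$
F(a+\lambda)=F(a),\qquad F(a+\tau\lambda)=e^{2\pi i\langle y,\lambda\rangle}F(a)\,e^{-2\pi i\langle y,\lambda\rangle}.
$$

Expand $F=\sum_\gamma F_\gamma e^{2\pi i\langle\gamma,a\rangle}$ over the root lattice. Conjugation by $e^{2\pi i\langle y,\lambda\rangle}$ multiplies $F_\gamma$ by $e^{2\pi i\tau\langle\gamma,\lambda\rangle}$. The eigenvalues of $y$ are of order $\hbar$, so $F_\gamma=0$ for $\gamma\neq0$. Thus $F$ is independent of $a$ and commutes with the operators $e^{2\pi i\langle y,\lambda\rangle}$. Their spectra are close to $1$, so $F$ commutes with their logarithms, that is, with $y$.

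For general $a$, the operator $\Pi$ on functions on $Wa$ does not change when $a$ is replaced by $s_\alpha a$. So (\ref{Fdual}) shows that $F$ commutes with $B^{!}_\alpha(a)$. Near the origin $B^{!}_\alpha(a)=p(y)+p'(y)\,\mathsf{s}_\alpha$, where $p,p'$ are holomorphic and $p'$ is invertible. Therefore $F$ is a homomorphism of $\HH^{!}$-modules.

Fix a general $a$ near $0$. By the definition of a lift and (\ref{NM}), the rank of $F$ is constant for small $\hbar$, including $\hbar=0$. So the $W$-module $\im F$ can be computed at $\hbar=0$.

At $\hbar=0$ the coefficients of $\Pi$ are holomorphic and doubly periodic. Hence $\Pi$ is an element $\pi\in\C[W]$, which differs from $\varepsilon$ by invertible factors. Also $\widehat B^{!}_\alpha=\mathsf{s}_\alpha$ at $\hbar=0$. By (\ref{sym}), $\mf^{t}$ then takes the evaluation at $x=w_0w^{-1}a$ to
$$
(-1)^{\ell(w_0)}\,\Theta(a)\,\sgn(w)\,w\delta^{!}.
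$$
So $F$ is right multiplication on $\C[W]$ by the sign twist of $w_0\pi w_0$. Its image is isomorphic to $V$. For $\hbar\neq0$, rescaling $y$ by $\hbar$ turns $\im F$ into the module required in the first statement.

Let $V=V_f$. All its $W$-types are attached to orbits above $f$, and one of them is attached to the orbit of $f$ itself. Take a composition factor of $\im F$ which contains the latter. By (C), the nilpotent of this factor is both below and above $f$. Thus $\nu^{*}\in W(\nu_f+\fa_f)$. This set is stable under $*$, which proves the second statement.

In the situation of the third statement, the source of $F$ is $M^{!}_{\hbar\nu^{*}}$ and $F$ has rank $\dim V_f$. So its kernel is the unique maximal submodule. The conclusion follows from Lemma \ref{key} with $e=0$.
\end{proof}

\section{Application: minimal orbits and Kleinian singularities}

\subsection{}

Let $\fg\cong\fg^{!}$ be of type $D_r$ with $r\ge4$, or of type $E_r$. Take $e=0$ and let $f$ be subregular. Then $d(f)$ is the minimal orbit $\OO_{\min}$ and $d(e)$ is the regular orbit. So
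$$
\Z=\overline{\OO}_{\min},\qquad \Z^{!}=S_f\cap\cN^{!}.
$$
The variety $\Z^{!}$ is the Kleinian singularity of type $\fg$, and $\X^{!}_f$ is its minimal resolution.

The element $f$ is distinguished, so $\fa_f=0$. The group $\Gamma_f$ acts trivially on the cohomology of the Dynkin curve $\cB_f$. Since $\Pi^{!}_0=1$, the bundle $\Ell(\Z^{!})$ is the ordinary elliptic cohomology of the resolution. On the other side
$$
V_f=\mathbf{1}\oplus\ft,\qquad \cS_f=\IC(\overline{\OO}_{\min})\oplus\C_{\{0\}}.
$$

The operator $\Pi_f$ is explicit. The element $\nu_f$ equals $0$ at the trivalent vertex of the Dynkin diagram and $1$ at the other vertices. Hence $\Pi_f$ has one factor (\ref{P}) for each positive root $\beta$. In this factor, $-k$ is the sum of the coefficients of $\beta$ away from the trivalent vertex.

\begin{Theorem}
Let $\fg$ be of type $D_r$ or $E_r$.
\begin{itemize}
\item The bundle $\Ell(\overline{\OO}_{\min})$ has rank $r+1$. For $\hbar\in U\setminus\{0\}$ and generic $a$, the interface identifies it with the dual of the elliptic cohomology of the resolved Kleinian singularity. The $r$ equivariant parameters of the orbit become the $r$ K\"ahler parameters of the surface.
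\item The sheaf $\IC(\overline{\OO}_{\min})\oplus\C_{\{0\}}$ has an elliptic lift at $\nu_f$, and has none outside $W\nu_f$.
\item The sheaf $\IC(\overline{\OO}_{\min})$ has no elliptic lift.
\end{itemize}
\end{Theorem}

\begin{proof}
The first two statements are special cases of Theorems \ref{thsplit}, \ref{thmain} and \ref{thunique}.

Suppose that $\IC(\overline{\OO}_{\min})$ has a lift. By Theorem \ref{thunique}, the reflection representation $\ft$ extends to a simple $\HH^{!}$-module with real central character. By (C), this module is attached to the subregular nilpotent $f$, and its central character is $\nu_f$. By (A), the only standard module attached to these data is simple, and it restricts to $\mathbf{1}\oplus\ft$. This is a contradiction.
\end{proof}

\end{document}
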